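\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Nearly tight bounds for minimum-concave-cost flow\\ in a two-dimensional grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider minimum-concave-cost flow in a grid with $L$ rows, $T$ columns, $K$ different finite capacities, and sources and sinks in at most two rows. For constant $K$ and $L$, Ahmed, He, Li and Nemhauser solved this problem in $O(T^{4(K+1)(L-1)+1})$ time. We solve it in $O(T^{(K+1)(L-1)+1}\log T)$ time and prove that this exponent is nearly optimal: for every $K\ge1$, $L\ge3$ and $\epsilon>0$, an $O(T^{(K+1)(L-2)-\epsilon})$-time algorithm would refute the Strong Exponential Time Hypothesis. We also prove their conjecture that the problem is NP-hard when $K$ is constant and $L$ varies. It is strongly NP-hard even if every arc has capacity two. Finally, for the uncapacitated grid with sources in one row, we lower the exponent of $T$ from $8L^2-12L+5$ to $8L-3$.
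\end{abstract}

\section{Introduction}
The $L$-by-$T$ grid $G=(V,A)$ has a vertex $v_{l,t}$ for each row $l=1,\ldots,L$ and each column $t=1,\ldots,T$. Its arcs are the \emph{forward arcs} $(v_{l,t},v_{l,t+1})$ and the \emph{downward arcs} $(v_{l,t},v_{l+1,t})$. Each vertex $v$ has an integer supply $b_v$, and the supplies sum to zero. Vertices with positive supply are sources, and those with negative supply are sinks. Each arc $a$ has a capacity $U_a$, which is a nonnegative integer or $\infty$, and a cost function $c_a$, which is concave on $[0,U_a]$ and is given by a value oracle. The minimum-concave-cost flow problem in the grid (MFG) is
\begin{equation}\label{eq:mfg}
\begin{array}{lll}
\text{minimize} & \sum_{a\in A}c_a(x_a)\\[2pt]
\text{s.t.} & \sum_{a\in\delta^+(v)}x_a-\sum_{a\in\delta^-(v)}x_a=b_v, & v\in V,\\[2pt]
& 0\le x_a\le U_a, & a\in A,
\end{array}
\end{equation}
where $\delta^+(v)$ and $\delta^-(v)$ consist of the arcs leaving and entering $v$. Let $K$ be the number of different finite capacities. We write U-MFG for the case $K=0$ and C-MFG for the case $K\ge1$.

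The MFG models production planning in a serial supply chain. Rows are echelons, columns are periods, downward arcs carry production or shipments, and forward arcs carry inventory. It contains the lot sizing problem of Wagner and Whitin~\cite{WW} and many of its extensions. Ahmed, He, Li and Nemhauser~\cite{AHLN} classified its complexity. Their main theorem on the C-MFG \cite[Theorem~3.1]{AHLN} gives a running time of $O(L^{4KL-4K+1}T^{4KL+4L-4K-3})$ when sources and sinks are in at most two rows. They left one case open, namely the same problem with constant $K$ and varying $L$, and conjectured that it is NP-hard.

We prove this conjecture. We also divide the exponent of $T$ by almost four, and show that little further improvement is possible under the Strong Exponential Time Hypothesis (SETH). For each $K\ge1$ and $L\ge3$, the best exponent lies between
\[
(K+1)(L-2)\qquad\text{and}\qquad (K+1)(L-1)+1 .
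\]
The two bounds differ by $K+2$, regardless of $L$. In particular, the product $KL$ cannot be removed from the exponent. Table~\ref{tab} lists these results, together with improvements for the other two polynomially solvable cases of~\cite{AHLN}.

\begin{table}[htb]
\caption{Summary of results. Except where stated, $K$, $K_1$ and $L$ are constant.}\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{5.4cm}|p{3.3cm}|p{6cm}}
\hline\hline
Case & Ahmed et al.~\cite{AHLN} & This paper\\
\hline
C-MFG, sources and sinks in at most two rows & $O(T^{4(K+1)(L-1)+1})$ & $O(T^{(K+1)(L-1)+1}\log T)$;\newline not $O(T^{(K+1)(L-2)-\epsilon})$ under SETH\\
\hline
The same, with varying $L$ & Open & Strongly NP-hard for $K=1$\\
\hline
C-MFG, $L=2$, $K_1$ capacities on downward arcs, arbitrary capacities on forward arcs & $O(T^{4K_1+7})$ & $O(T^{K_1+2}\log T)$\\
\hline
U-MFG, sources in one row & $O(T^{8L^2-12L+5})$ & $O(T^{8L-3})$\\
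\hline
\end{tabular}
\end{table}

As in~\cite{AHLN}, running times count arithmetic operations and oracle queries. SETH~\cite{IP} states that for every $\delta>0$ there is a $k$ such that $k$-SAT with $n$ variables cannot be solved in $O(2^{(1-\delta)n})$ time. Since this is a statement about ordinary discrete computation, our lower bound concerns algorithms that do not compute with very long numbers. Specifically, on rational data, the numbers they use must have bit length polynomial in $\log T$ and in the largest bit length of a supply, a capacity, or the cost of an integer amount not exceeding the total supply. The algorithms in~\cite{AHLN} and in this paper have this property.

We now review related work. Without capacities, and with sources and sinks in the first and last rows, the send-and-split method of Erickson, Monma and Veinott~\cite{EMV} is polynomial in both $L$ and $T$. For serial lot sizing with a stationary capacity at the first echelon only, van Hoesel et al.~\cite{vH} gave an $O(LT^{2L+3})$-time algorithm, which Hwang, Ahn and Kaminsky~\cite{HAK} improved to $O(LT^8)$. Hwang, van den Heuvel and Wagelmans~\cite{HHW} handled inventory bounds at a single echelon in $O(LT^6)$ time, under assumptions on the costs. Zhao and Zhang~\cite{ZZ} proved that single-source lot sizing with demands at intermediate echelons is NP-hard. They also gave polynomial algorithms for a constant number of echelons, with either no capacities or a stationary production capacity. None of these algorithms allows capacities on arbitrary arcs, and we do not claim to improve them in their own settings.

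For single-echelon lot sizing, dynamic programming over cumulative production levels goes back to Florian and Klein~\cite{FK} and K{\i}rca~\cite{Kirca}, and was recently extended by Mehiri, Absi and Suzanne~\cite{MAS}. Aggarwal and Park~\cite{AP} applied Monge matrix searching to lot sizing. Papadopoulos~\cite{Pap} used it to obtain $O(T^{m+2}\alpha(T))$ time for $m$ production breakpoints and a constant number of inventory boundary levels, where $\alpha$ is the inverse Ackermann function. Our two-row bound has the same exponent and a larger logarithmic factor, but allows arbitrary inventory bounds. Our algorithm for the C-MFG carries these two ideas over to many rows, using the standard description of a planar flow by face potentials~\cite{Hassin}.

The closest lower bounds we know concern all-or-nothing flow. Jansen et al.~\cite{Jansen} proved it W[1]-hard on planar graphs parameterized by pathwidth. Bodlaender and Szil\'agyi~\cite{BS} proved it XALP-complete on planar graphs parameterized by outerplanarity, even with capacities one and two. These results are for general planar networks rather than the directed grid, and they do not determine the constant in the exponent. We borrow two devices from SETH lower bounds for bounded treewidth~\cite{LMS}: encoding a group of variables in one state, and repeating a sequence of checks until a monotone quantity has stopped changing.

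Section~\ref{sec:method} develops the algorithm. Section~\ref{sec:cmfg} proves the upper and lower bounds for the C-MFG. Section~\ref{sec:umfg} treats the U-MFG, and Section~\ref{sec:concl} lists the remaining questions.

\section{Methodology}\label{sec:method}
Write $[n]=\{1,\ldots,n\}$, and let $b_{l,t}$ be the supply of $v_{l,t}$. We assume that $L,T\ge2$ and that the instance is feasible. Since $G$ is acyclic and the data are integers, the feasible flows form a polytope with integral extreme points. By concavity, one of these is optimal. An arc is \emph{outer} if it lies on the outer face of $G$, and \emph{inner} otherwise. Throughout this section, all sources and sinks are in rows $1$ and $L$.

\subsection{Problem reformulation and the algorithm}
Given a feasible flow, define for $0\le t\le T$
\[
X_{0,t}=\sum_{\tau\le t}b_{1,\tau},\qquad
X_{l,t}=\sum_{\tau\le t}x_{(v_{l,\tau},v_{l+1,\tau})}\quad(l\in[L-1]),\qquad
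X_{L,t}=-\sum_{\tau\le t}b_{L,\tau}.
\]
Let $D=X_{0,T}$. Summing the balance equations gives $X_{l,0}=0$ and $X_{l,T}=D$ for all $l$, and
\begin{equation}\label{eq:pot}
x_{(v_{l,t},v_{l+1,t})}=X_{l,t}-X_{l,t-1},\qquad
x_{(v_{l,t},v_{l,t+1})}=X_{l-1,t}-X_{l,t}.
\end{equation}
Thus $X_{l,t}$ is a constant unless $(l,t)\in[L-1]\times[T-1]$. We call such a pair a \emph{cell}, and $X_{l,t}$ its \emph{potential}. Conversely, for any potentials of the cells, \eqref{eq:pot} defines a solution of the balance equations, and different potentials give different solutions. The flow on an inner arc is the difference of two potentials. The flow on an outer arc is, up to sign, the difference of a potential and a constant.

Suppose that we know a finite set $\Omega$ containing $0$, $D$ and all potentials of some optimal flow. Let $c^d_{l,t}$ and $c^f_{l,t}$ be the costs of the downward and forward arcs leaving $v_{l,t}$, extended by $+\infty$ outside their capacity intervals, and put $c^f_{l,T}\equiv0$. The algorithm computes tables $F_0,\ldots,F_T$ indexed by $y\in\Omega^{L-1}$. It sets $F_0(0)=0$ and $F_0(y)=\infty$ for $y\ne0$, and then
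\begin{equation}\label{eq:dp}
F_t(y)=\sum_{l=1}^{L}c^f_{l,t}(y_{l-1}-y_l)+\min_{y'\in\Omega^{L-1}}\Big\{F_{t-1}(y')+\sum_{l=1}^{L-1}c^d_{l,t}(y_l-y'_l)\Big\},
\end{equation}
where $y_0=X_{0,t}$ and $y_L=X_{L,t}$. It returns $F_T(D,\ldots,D)$ and recovers a flow by backtracking. The next lemma lets us evaluate~\eqref{eq:dp} without examining all pairs $(y,y')$.

\begin{lemma}\label{lem:monge}
Let $\omega_1<\cdots<\omega_M$, let $f_1,\ldots,f_M\in\mathbb R\cup\{\infty\}$, and let $c$ be concave on $[0,U]$. The values $\min\{f_j+c(\omega_i-\omega_j)\mid 0\le\omega_i-\omega_j\le U\}$, $i\in[M]$, can be computed in $O(M\log M)$ total time.
\end{lemma}
\begin{proof}
Discard the indices $j$ with $f_j=\infty$, and build a balanced binary tree of intervals over the others. For each $i$, the admissible indices $j$ form an interval, which is a union of $O(\log M)$ intervals of the tree. For a tree interval $J$, let $I_J$ be the set of indices $i$ that use it. Every entry $E_{ij}=f_j+c(\omega_i-\omega_j)$ with $i\in I_J$ and $j\in J$ is finite. For $i<i'$ and $j<j'$, concavity gives
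\[
E_{ij}+E_{i'j'}\ge E_{ij'}+E_{i'j},
\]
because the two arguments of $c$ on the left lie between those on the right and have the same sum. So the matrix is Monge once its columns are reversed, and its row minima can be found in $O(|I_J|+|J|)$ time~\cite{SMAWK}. These quantities sum to $O(M\log M)$ over all $J$.
\end{proof}

\begin{theorem}\label{thm:dp}
If $|\Omega|\le M$, where $M\ge2$, the algorithm finds an optimal flow in $O(LTM^{L-1}\log M)$ time.
\end{theorem}
\begin{proof}
By~\eqref{eq:pot}, $F_T(D,\ldots,D)$ is the least cost of a feasible flow with all potentials in $\Omega$, which is the optimal value. In~\eqref{eq:dp}, the term $c^d_{l,t}(y_l-y'_l)$ involves only coordinate $l$. We can therefore minimize over $y'_1,\ldots,y'_{L-1}$ one at a time. Step $l$ turns a table indexed by $(y_1,\ldots,y_{l-1},y'_l,\ldots,y'_{L-1})$ into one indexed by $(y_1,\ldots,y_l,y'_{l+1},\ldots,y'_{L-1})$. It consists of at most $M^{L-2}$ applications of Lemma~\ref{lem:monge}. Adding the forward costs takes $O(LM^{L-1})$ time per column.
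\end{proof}

\subsection{Potentials of the extreme points}
Let $C_1,\ldots,C_{K'}$ be the different finite capacities of the inner arcs, so that $K'\le K$. Call an arc \emph{tight} if its flow equals zero or its capacity. An outer arc is tight for at most two values of the potential of its cell. Let $\Omega_0$ collect these values over all outer arcs. Then $|\Omega_0|\le4(L+T)$ and $0,D\in\Omega_0$.

\begin{proposition}\label{prop:omega}
All potentials of an extreme point belong to
\[
\Omega=\Big\{\omega+\sum_{k=1}^{K'}n_kC_k\ \Big|\ \omega\in\Omega_0,\ n_k\in\mathbb Z,\ |n_k|\le LT\Big\}.
\]
\end{proposition}
\begin{proof}
Join two cells if the inner arc between them is tight, and consider a connected component of the resulting graph. Suppose that none of its cells borders a tight outer arc. Adding $\eta$ to all potentials in the component then changes the flow only on arcs that are not tight. The flow remains feasible for small $\eta$ of either sign, which is impossible at an extreme point. Hence some cell of the component has its potential in $\Omega_0$. Any other cell of the component is reached from it by crossing fewer than $LT$ tight inner arcs, and each crossing changes the potential by $0$ or by some $\pm C_k$.
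\end{proof}

\section{The C-MFG}\label{sec:cmfg}
We first state the upper bounds. We then prove NP-hardness for varying $L$, and finally the lower bound on the exponent for constant $L$.

\subsection{Polynomially solvable cases}
\begin{theorem}\label{thm:upper}
Suppose that sources and sinks are in at most two rows, and that the inner arcs have $K'$ different finite capacities. Then the MFG can be solved in $O(LTM^{L-1}\log M)$ time, where $M=4(L+T)(2LT+1)^{K'}$. In particular, for constant $K$ and $L$ it can be solved in
\[
O\big(T^{(K+1)(L-1)+1}\log T\big)
\]
time.
\end{theorem}
\begin{proof}
Let rows $l_1<l_2$ contain all sources and sinks. No flow passes through a vertex above row $l_1$ or below row $l_2$, so we delete these vertices. This creates no new inner arcs. The set $\Omega$ of Proposition~\ref{prop:omega} has at most $M$ elements and can be listed and sorted in $O(M\log M)$ time. Now apply Theorem~\ref{thm:dp}.
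\end{proof}

When $L=2$, every forward arc is outer. This gives the following improvement of \cite[Theorem~3.3]{AHLN}.

\begin{corollary}
The C-MFG with two rows, a constant number $K_1$ of capacities on downward arcs, and arbitrary capacities on forward arcs can be solved in $O(T^{K_1+2}\log T)$ time.
\end{corollary}

\subsection{NP-hard cases}
\begin{theorem}\label{thm:np}
The C-MFG with varying $L$, sources in row $1$ and sinks in row $L$ is strongly NP-hard. This holds even if every arc has capacity $2$, every supply has absolute value at most $2$, and every cost is zero, the function $c(x)=x$, or a fixed charge of $2$ for any positive flow.
\end{theorem}
\begin{proof}
We reduce from the independent set problem. Let $H$ be a graph on $[n]$ with at least one edge, and let $1\le k<n$. The grid has $n$ rows, and its columns come in three parts.
\begin{enumerate}
\item There are $k$ columns, each with a supply of $2$ in row $1$.
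\item There are $kn$ \emph{rounds}, each containing one \emph{gadget} for every edge $e$ of $H$. A gadget consists of two consecutive columns $t$ and $t+1$, with $b_{1,t}=1$ and $b_{n,t+1}=-1$. The two arcs $(v_{i,t},v_{i,t+1})$ with $i\in e$ are called \emph{special}.
\item There are $k$ columns, each with a demand of $2$ in row $n$.
\end{enumerate}
Downward arcs have cost zero, special arcs have cost $x$, and all other forward arcs have a fixed charge of $2$. The total flow on the forward arcs leaving a column is determined by the supplies. Hence the total flow on all forward arcs is a known constant $\Gamma$. Every feasible flow costs at least $\Gamma$, with equality exactly when every forward arc that is not special carries $0$ or $2$. We claim that the optimal value is $\Gamma$ if and only if $H$ has an independent set of size $k$.

Take any $I\subseteq[n]$ with $|I|=k$. Send the $j$th supply of the first part down to the $j$th row of $I$, along that row, and down to the $j$th demand of the last part. In each gadget, send one unit down column $t$ to a row $i\notin I$, forward by one arc, and down column $t+1$. This flow is feasible. If $I$ is independent, we can always take $i\in e$, and the cost is then $\Gamma$.

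Conversely, consider an integral flow of cost $\Gamma$ and a gadget in columns $t$ and $t+1$. Let $z_i$, $z'_i$ and $z''_i$ be the flows on the forward arcs of row $i$ leaving columns $t-1$, $t$ and $t+1$. Then $z_i,z''_i\in\{0,2\}$ and $\sum_iz_i=\sum_iz''_i=2k$. Let $p_i$ and $q_i$ be the flows from row $i$ to row $i+1$ in columns $t$ and $t+1$. Put $p_0=q_n=1$, $q_0=p_n=0$ and $y_i=p_i+q_i$. The balance equations give
\[
z'_i=z_i+p_{i-1}-p_i,\qquad z''_i=z_i+y_{i-1}-y_i .
\]
Since $y_0=1$, every $y_i$ is odd, and therefore at least $1$. Moreover,
\[
\sum_{i=1}^n i\,z''_i-\sum_{i=1}^n i\,z_i=\sum_{i=1}^{n-1}(y_i-1).
\]
So the integer $\frac12\sum_i i\,z_i$, which lies between $k$ and $kn$, never decreases across a gadget. It increases whenever some $y_i\ne1$, and thus fewer than $kn$ gadgets have some $y_i\ne1$.

Choose a round containing none of these gadgets. All its gadgets have the same vector $z$, and $I=\{i\mid z_i=2\}$ has size $k$. In the gadget for an edge $e$, each $p_i$ is $0$ or $1$. As $p_0=1$ and $p_n=0$, some $i$ has $p_{i-1}=1$ and $p_i=0$. Then $z'_i=z_i+1$ is odd, so its arc is special and $i\in e$. The capacity of this arc forces $z_i=0$. Every edge therefore has an endpoint outside $I$.
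\end{proof}

\begin{remark}
The proof does not use the capacities of the downward arcs, so a uniform inventory bound of $2$ is enough for hardness. Also, subtracting $x$ from the cost of every forward arc leaves costs that are concave and nonnegative on $[0,2]$. For such costs it is NP-hard to decide whether the optimal value is zero, and hence to approximate it within any factor.
\end{remark}

\subsection{A lower bound on the exponent}
\begin{theorem}\label{thm:seth}
Fix $K\ge1$, $L\ge3$ and $\epsilon>0$. Unless SETH fails, the C-MFG with $L$ rows, at most $K$ finite capacities, sources in row $1$ and sinks in row $L$ cannot be solved in $O(T^{(K+1)(L-2)-\epsilon})$ time. This holds even if all forward arcs are uncapacitated.
\end{theorem}

The theorem follows from an unconditional reduction.

\begin{proposition}\label{prop:red}
Fix $K\ge1$ and $L\ge3$. From a CNF formula with $n$ variables and $p$ clauses, one can construct a feasible instance of the form in Theorem~\ref{thm:seth} with
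\[
T=O\big((n+p)\,2^{n/((K+1)(L-2))}\big),
\]
whose optimal value is zero if and only if the formula is satisfiable. The construction takes $T(n+p)^{O(1)}$ time. All supplies, capacities and cost coefficients have $(n+p)^{O(1)}$ bits. An oracle query can be answered in time polynomial in $n+p$ and the length of the query.
\end{proposition}

The idea is to let each of $L-2$ rows carry an integer $s$ that encodes about $(K+1)\log_2T$ variables. For any function $h$ with values in $\{0,1\}$, the function $h(s)-s^2$ is concave on the integers. So we can charge for an arbitrary property of $s$, provided that the convex term $s^2$ has been paid beforehand. The main work is to pay this term with concave costs and few columns, and to keep it paid while $s$ changes.

We use the parameters
\[
m=L-2,\qquad \beta=\Big\lceil\frac{n}{(K+1)m}\Big\rceil,\qquad N=2^\beta,\qquad u=4N,\qquad P=4uN^K,\qquad W=10uN^K .
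\]
The finite capacities are $C_k=uN^{k-1}$ for $k\in[K]$. Constants in $O(\cdot)$ may depend on $K$ and $L$.

\subsubsection{Tests, payments and transfers}
We build the grid from left to right. All forward arcs are uncapacitated. At any point of the construction, the \emph{stock} $z_l$ is the flow on the forward arc of row $l$ that leaves the latest column. Initially all stocks are zero.

In the last column of the grid, the downward arcs are uncapacitated and have zero cost, and $v_{L,T}$ has the demand that makes the supplies sum to zero. This column absorbs whatever stocks remain. In every other column, at most one downward arc is \emph{open}. The other downward arcs are \emph{closed}: they are uncapacitated, but a penalty will keep them empty.

During the construction we collect \emph{payments} and an ordered list of \emph{tests}. Each payment and each test is a sum of concave functions of single arc flows, constants included. A function that is specified and concave only on the integers is extended by linear interpolation. Tests will have the following property.
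\begin{itemize}
\item[(A1)] A test takes a nonnegative integer value on every integral feasible flow on which all earlier tests vanish.
\end{itemize}
The first test is the total flow on the closed arcs. A \emph{run} is an integral feasible flow on which all tests vanish.

\begin{lemma}\label{lem:penalty}
Let $\tau_1,\ldots,\tau_R$ be the tests and $\pi$ the sum of the payments. Suppose that a run exists, and that $|\pi|$ and all $|\tau_j|$ are at most $\Lambda$ on integral feasible flows, where $\Lambda\ge1$. Then the MFG with objective $\pi+\sum_{j}(4\Lambda)^{R+1-j}\tau_j$ has optimal value equal to the minimum of $\pi$ over all runs.
\end{lemma}
\begin{proof}
Some optimal flow is integral. On a run, the objective equals $\pi$ and is at most $\Lambda$. On any other integral feasible flow, let $\tau_j$ be the first nonzero test, and put $d=R+1-j\ge1$. By (A1), $\tau_j\ge1$. The objective is then at least
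$(4\Lambda)^d-\Lambda\sum_{i=0}^{d-1}(4\Lambda)^i\ge\frac23(4\Lambda)^d>\Lambda$.
\end{proof}

We now define some blocks of columns and describe how a run can change the stocks across them. Let $w$ be a multiple of $u$ with $0<w\le W$.

\emph{Batches.} By expanding $w/u$ in base $N$, write $w$ as a sum of at most $(K+9)N$ terms from $\{C_1,\ldots,C_K\}$. A \emph{batch of size $w$ below row $l$} has one column for each term. In this column the arc from row $l$ to row $l+1$ is open, and its capacity is that term. The batch moves an arbitrary integer amount $x\in[0,\min\{w,z_l\}]$ from row $l$ to row $l+1$. It is \emph{forced} if we append the test $w-x$.

\emph{Adding and removing stock.} To add $w$ to $z_l$, append a column with supply $w$ in row $1$, and then forced batches of size $w$ below rows $1,\ldots,l-1$. To remove $w$ from $z_l$, append forced batches of size $w$ below rows $l,\ldots,L-1$, and then a column with demand $w$ in row $L$. Removal is possible exactly when $z_l\ge w$.

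\emph{Transfers.} A \emph{transfer of size $w$} from a row to an adjacent row moves an arbitrary integer amount $x\in[0,w]$ that does not exceed the stock of the giving row. It changes no other stock. A downward transfer is just a batch. For an upward transfer from row $l+1$ to row $l$, add $w$ to $z_l$, append a batch of size $w$ below row $l$, and remove $w$ from $z_{l+1}$. If the batch moves $w-x$, the net effect is to move $x$ upward.

Let $z$ and $z'$ be the stock of the giving row before and after a transfer. The transfer is \emph{greedy} if we append the test $z'-\max\{0,z-w\}$. This test is a sum of concave functions and satisfies (A1). It vanishes exactly when $x=\min\{w,z\}$.

\emph{Slides.} A \emph{slide} is a transfer of size $W$ into an adjacent empty row, followed by the test $z'$. It moves the whole stock of the giving row, and it is possible whenever that stock is at most $W$.

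Each of these blocks uses $O(N)$ columns and $O(1)$ tests.

\subsubsection{Paying for the squares}
The first part of the grid loads the rows with stocks $(s_0,0,s_1,\ldots,s_m)$, from top to bottom. For $s=(s_0,\ldots,s_m)$, put
\[
Q(s)=\sum_{i=1}^m s_i^2 .
\]
The stock $s_0$ is only a reservoir, and it does not appear in $Q$.

\begin{lemma}\label{lem:load}
There is an initial block of $O(N)$ columns and $O(1)$ tests with the following properties.
\begin{enumerate}
\item In every run, the block ends with stocks $(s_0,0,s_1,\ldots,s_m)$, where $P\le s_i\le P+3uN$ for all $i$, and its payments total at least $Q(s)$.
\item For any prescribed residues of $s_1,\ldots,s_m$ modulo $N$, the block can be traversed so that its tests vanish, these residues are attained, and its payments total exactly $Q(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=u+1$. We perform the three steps below for $i=m,m-1,\ldots,1$. Before the steps for $i$, rows $2,\ldots,i+2$ are empty, and row $1$ holds $j'\theta$ for some $j'\in\{0,\ldots,N\}$.

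\emph{Step 1.} Slide the stock of row $1$ to row $2$. Then append $N$ columns, each with supply $\theta$ in row $1$ and an uncapacitated open arc from row $1$ to row $2$. Let $x_1,\ldots,x_N$ be the flows on these arcs, and put $S_t=x_1+\cdots+x_t$. Since the stock of row $1$ is nonnegative, $S_t\le t\theta$. After these columns, $z_1=N\theta-S_N$. Append the test
\[
\sum_{t=1}^N(2t-1)\theta x_t-(N\theta-z_1)^2 .
\]
When the earlier tests vanish, it equals $\sum_t x_t\big((2t-1)\theta-S_t-S_{t-1}\big)$, and all these terms are nonnegative. So (A1) holds. If the test vanishes, then $S_t=t\theta$ whenever $x_t>0$. Hence $S_N=r\theta$ for some $r\in\{0,\ldots,N\}$. Every such $r$ is attained by taking $x_1=\cdots=x_r=\theta$ and the other $x_t$ equal to zero. Row $1$ now holds $(N-r)\theta$, and row $2$ holds $j\theta$, where $j=j'+r\le2N$.

\emph{Step 2.} Append $u$ columns, each with an open arc of capacity $C_1=u$ from row $2$ to row $3$. Denote the flows on these arcs by $x_1,\ldots,x_u$. Append the test $z_2$, so that in a run $z_3=j\theta=ju+j$. Pay
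\begin{equation}\label{eq:prepay}
\frac{2\theta^2}{u+2}\sum_{t=1}^u t\,x_t+(2P-\theta)z_3+P^2 .
\end{equation}
Since $j<u$, the sum $\sum_t t\,x_t$ is smallest when the first $j$ arcs are full and the next one carries $j$. Its minimum is $(u+2)j(j+1)/2$. The minimum of the first term of~\eqref{eq:prepay} is therefore $\theta^2j(j+1)=z_3^2+\theta z_3$. So the minimum of~\eqref{eq:prepay} is $(j\theta+P)^2$.

\emph{Step 3.} Slide the stock of row $3$ down to row $i+2$, and add $P$ to it. This gives $s_i=j\theta+P$.

At the end, add $P$ to row $1$. All slides are possible because $2N\theta\le3uN\le W$. Finally, $s_i\equiv j'+r\pmod N$, so the choice of $r$ gives any desired residue.
\end{proof}

From now on, the rows hold $s_0,\ldots,s_m$ in this order, together with one empty row. By slides, we can bring the empty row between $s_{i-1}$ and $s_i$ for any $i\in[m]$. We maintain a number $\gamma>0$, initially $1$, which depends only on the position in the construction. The \emph{excess} of a run at a given position is
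\[
(\text{sum of the payments so far})-\gamma\,Q(s).
\]
After loading, the excess is nonnegative. The next lemma provides the three operations from which the reduction is built.

\begin{lemma}\label{lem:ops}
Each of the following operations can be implemented with $O(N)$ columns and $O(1)$ tests, while $\gamma$ is either kept or halved.
\begin{enumerate}
\item $\mathrm{Shift}(i,\pm u)$, for $i\in[m]$, replaces $s_i$ by $s_i\pm u$ and preserves the excess. It is possible whenever the result is nonnegative.
\item $\mathrm{Check}(h_1,\ldots,h_m)$, for functions $h_i:\mathbb Z_{\ge0}\to\{0,1\}$, preserves $s$ and raises the excess by a positive multiple of $\sum_ih_i(s_i)$.
\item $\mathrm{Choose}(i,w)$, for $i\in[m]$ and a positive multiple $w\le uN^K$ of $u$, moves $aw$ from $s_{i-1}$ to $s_i$ for some $a\in\{0,1\}$ and preserves the excess. Both values of $a$ are possible if $s_0,\ldots,s_m$ all lie in $[2w,W]$.
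\end{enumerate}
\end{lemma}
\begin{proof}
For Shift, pay $\gamma(\pm2us_i+u^2)$, which is affine in $s_i$, and then add or remove $u$.

For Check, pay $\frac\gamma2\sum_i\big(h_i(s_i)-s_i^2\big)$ and halve $\gamma$. The second differences of $h_i$ are at most $2$, so each summand is concave on the integers. The excess rises by $\frac\gamma2\sum_ih_i(s_i)$, where $\gamma$ is the old value.

For Choose, bring the empty row between $s_{i-1}$ and $s_i$. Call these three rows upper, middle and lower, and let $z$ denote the stock of the middle row after a transfer. Perform the following five transfers, where $s$ is the vector before the operation.
\[
\begin{array}{c|l|c|l|l}
&\text{direction}&\text{size}&\text{test}&\text{the three stocks afterwards}\\ \hline
1&\text{lower to middle}&2w&z(2w-z)&(s_{i-1},\ 2aw,\ s_i-2aw)\\
2&\text{middle to upper}&w&\text{greedy}&(s_{i-1}+aw,\ aw,\ s_i-2aw)\\
3&\text{upper to middle}&2w&z(3w-z)&(s_{i-1}-aw,\ 3aw,\ s_i-2aw)\\
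4&\text{middle to lower}&w&\text{greedy}&(s_{i-1}-aw,\ 2aw,\ s_i-aw)\\
5&\text{middle to lower}&2w&\text{greedy}&(s_{i-1}-aw,\ 0,\ s_i+aw)
\end{array}
\]
After transfer 1 we have $0\le z\le2w$. So its test satisfies (A1), and it forces $z=2aw$ with $a\in\{0,1\}$. After transfer 3 we have $aw\le z\le aw+2w$. So its test also satisfies (A1), and the only zero of the test in this range is $z=3aw$. The greedy transfers leave no choice. This proves the last column of the table. Under the stated bounds, all its entries are nonnegative for both values of $a$.

Let $\Delta$ be the vector with $\Delta_{i-1}=-w$, $\Delta_i=w$ and all other entries zero. The operation replaces $s$ by $s+a\Delta$. Pay
\begin{equation}\label{eq:reflect}
\gamma\,a\,Q(\Delta)-\frac\gamma2\,Q(s-a\Delta),
\end{equation}
and halve $\gamma$. To see that this is a valid payment, note that $a=z/w$ after transfer 2, so the first term is linear in one arc flow. Moreover, every coordinate of the reflected vector $s-a\Delta$ is the flow on a known forward arc. The upper stock after transfer 2 is $s_{i-1}+aw$, the lower stock after transfer 4 is $s_i-aw$, and the other coordinates are unchanged stocks. So the second term is a sum of concave quadratics of single arc flows.

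Since $a^2=a$, the parallelogram law gives
\[
Q(s+a\Delta)+Q(s-a\Delta)=2Q(s)+2aQ(\Delta).
\]
Hence~\eqref{eq:reflect} equals $\frac\gamma2Q(s+a\Delta)-\gamma Q(s)$, and the excess is preserved.
\end{proof}

\subsubsection{Encoding the formula}
The \emph{flag} and the \emph{code} of a nonnegative integer $z$ are
\[
\varphi(z)=\lfloor z/u\rfloor\bmod2,\qquad
\operatorname{code}(z)=\big(z\bmod N,\ \lfloor z/(2u)\rfloor\bmod N^K\big).
\]
If $\varphi(z)=0$, then $z+u$ has flag $1$ and the same code as $z$. A code is a string of $(K+1)\beta$ bits. Divide the variables into $m$ groups of size at most $(K+1)\beta$, and read $\operatorname{code}(s_i)$ as a truth assignment to group $i$.

\begin{proof}[Proof of Proposition~\ref{prop:red}]
We build the grid from the following sequence of blocks, followed by the last column.
\begin{enumerate}
\item Load the rows as in Lemma~\ref{lem:load}.
\item Apply $\mathrm{Choose}(i,2^ju)$ for each $i\in[m]$ and $j=0,\ldots,K\beta$.
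\item Apply $\mathrm{Check}(\varphi,\ldots,\varphi)$.
\item For each clause:
\begin{enumerate}
\item apply $\mathrm{Shift}(1,+u)$, and then $\mathrm{Choose}(i,u)$ for $i=2,\ldots,m$;
\item apply $\mathrm{Check}(h_1,\ldots,h_m)$, where $h_i(z)=1$ exactly when $\varphi(z)=1$ and the assignment $\operatorname{code}(z)$ to group $i$ makes no literal of the clause true;
\item apply $\mathrm{Choose}(i,u)$ for $i=2,\ldots,m$, and then $\mathrm{Shift}(m,-u)$;
\item apply $\mathrm{Check}(\varphi,\ldots,\varphi)$.
\end{enumerate}
\item Pay $-\gamma Q(s)$.
\end{enumerate}
The total payment $\pi$ of a run equals its excess at the end of step 4. By Lemmas~\ref{lem:load} and~\ref{lem:ops}, $\pi\ge0$. Equality holds exactly when the excess is zero after loading and all functions in all checks evaluate to zero.

\emph{A run with $\pi=0$ gives a satisfying assignment.} In such a run, the flags of $s_1,\ldots,s_m$ are zero before and after the block of each clause. Fix a clause. For $2\le i\le m$, let $a_i$ and $a'_i$ be the bits chosen in (a) and (c). Put $a_1=a'_{m+1}=1$, $a'_1=a_{m+1}=0$ and $y_i=a_i+a'_i\in\{0,1,2\}$. Across the block, $s_i$ changes by $(y_i-y_{i+1})u$. Its flag is unchanged, so $y_i\equiv y_{i+1}\pmod2$. Since $y_1=1$, every $y_i$ equals $1$.

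Thus $s$ is the same before each clause, and it defines a single truth assignment. For any clause, $a_1=1$ and $a_{m+1}=0$, so some $i\in[m]$ has $a_i=1$ and $a_{i+1}=0$. At check (b), the $i$th stock is $s_i+u$, which has flag $1$ and the same code as $s_i$. As $h_i(s_i+u)=0$, the assignment satisfies the clause.

\emph{Every assignment gives a run, and a satisfying one gives $\pi=0$.} Load the rows with zero excess so that the residues $s_i\bmod N$ agree with the assignment. Step 2 can move $d_iu$ from $s_{i-1}$ to $s_i$, for any integers $0\le d_i<2N^K$. This preserves the residues modulo $N$ and adds $d_i-d_{i+1}$ to $\lfloor s_i/u\rfloor$, where $d_{m+1}=0$. By selecting $d_m,d_{m-1},\ldots,d_1$ in turn, we give each $\lfloor s_i/u\rfloor$, $i\in[m]$, any desired residue modulo $2N^K$. So we can obtain flag $0$ and the desired code for every $i\in[m]$.

For each clause, let $i^*$ be a group containing a true literal of the clause, or any group if there is none. Choose $(a_i,a'_i)=(1,0)$ for $i\le i^*$ and $(a_i,a'_i)=(0,1)$ for $i>i^*$. The extra amount $u$ then travels from $s_1$ to $s_m$, and it rests in $s_{i^*}$ during check (b).

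Between operations, each of $s_0,\ldots,s_m$ is at least $P-2uN^K=2uN^K$ and at most $P+3uN+2uN^K+u\le W$. By Lemma~\ref{lem:ops}, all our choices are possible. Hence a run always exists, and in particular the instance is feasible. If the assignment is satisfying, then all checks evaluate to zero and $\pi=0$.

\emph{Size.} There are $O(n+p)$ operations. So $T=O(N(n+p))$, there are $R=O(n+p)$ tests, and $\gamma$ is halved $O(n+p)$ times. Every arc flow is at most the total supply, which is $O((n+p)W)$. We can therefore take $\Lambda=2^{O(n+p)}$ in Lemma~\ref{lem:penalty}. The resulting objective has rational coefficients with $O((n+p)^2)$ bits, and its minimum is zero exactly when the formula is satisfiable. The cost of an arc is a combination of polynomials of degree at most two, functions $\max\{0,z-w\}$, and the interpolated functions used in the checks. All of these can be evaluated in polynomial time.
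\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seth}]
Let $d=(K+1)(L-2)\ge2$. We may assume that $\epsilon\le1$. Apply an $O(T^{d-\epsilon})$-time algorithm to the instance of Proposition~\ref{prop:red}. Including the construction and the oracle queries, this decides satisfiability in $2^{(1-\epsilon/d)n}(n+p)^{O(1)}$ time. The constant $\epsilon/d$ does not depend on the width of the clauses, so SETH fails.
\end{proof}

\begin{remark}
Every arc increases $l+t$ by one, so $\sum_ax_a$ is the same for all feasible flows. Adding the same large linear function to every cost, and subtracting $c_a(0)$, therefore changes the objective by a known constant. Thus Theorem~\ref{thm:seth} also holds for costs that vanish at zero and are nondecreasing up to the total supply.
\end{remark}

\section{The U-MFG}\label{sec:umfg}
\begin{theorem}\label{thm:umfg}
Suppose that all sources are in one row, and that $r$ rows contain a source or a sink. Then the U-MFG can be solved in $2^{O(r)}LT^{8r-3}$ time. In particular, it can be solved in $O(T^{8L-3})$ time for constant $L$, and in polynomial time for constant $r$ and varying $L$.
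\end{theorem}

For a single source, polynomial solvability with constant $r$ is due to Zhao and Zhang~\cite{ZZ}. Our proof restricts the send-and-split recursion of~\cite{EMV} to the sets allowed by a structural result of~\cite{AHLN}. After deleting the rows above the sources, we may assume that the sources are in row $1$.

\begin{lemma}[{\cite[Proposition~4.5, Lemmas~4.9 and~4.13]{AHLN}}]\label{lem:tree}
For every extreme point of the U-MFG with sources in row $1$, there is a spanning tree of $G$ that contains all arcs with positive flow and has the following property. If any arc of the tree is deleted, then membership in the two resulting components changes at most twice along row $1$, and at most four times along any other row.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:umfg}]
Subtract constants so that $c_a(0)=0$. By concavity, each $c_a$ is then subadditive. Let $Z$ be the set of vertices in the $r$ rows. Call $S\subseteq Z$ \emph{simple} if membership in $S$ changes at most twice along row $1$ and at most four times along each of the other rows of $Z$. There are $2^{O(r)}T^{4r-2}$ simple sets, and the complement in $Z$ of a simple set is simple.

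A \emph{split at $v$} is a partition $(S_0,S_1,S_2,S_3)$ of $Z\setminus\{v\}$ into simple sets, which may be empty. Wherever two consecutive vertices of a row lie in different parts, two of the four sets change. There are thus at most four such places in row $1$ and at most eight in each other row. So the splits at $v$ can be listed in $2^{O(r)}T^{8r-4}$ time.

Write $b(S)=\sum_{w\in S}b_w$. We compute numbers $g(S,v)$ for all simple $S$ and all $v\in V$, in order of increasing $|S|$, starting with $g(\emptyset,v)=0$. For $S\ne\emptyset$, initialize $g(S,v)$ to the minimum of
\[
g(S_1,v)+g(S_2,v)+g(S_3,v)
\]
over all splits at $v$ with $S_0=Z\setminus S$ and $S_1,S_2,S_3\ne S$. An empty minimum is $\infty$. Then update the values as follows.
\begin{itemize}
\item If $b(S)>0$, scan the arcs $a=(w,v)$ in topological order, and replace $g(S,v)$ by $g(S,w)+c_a(b(S))$ whenever this is smaller.
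\item If $b(S)<0$, do the same in the reversed grid, with $c_a(-b(S))$.
\item If $b(S)=0$, replace every $g(S,v)$ by $\min_wg(S,w)$.
\end{itemize}
The total time is $2^{O(r)}LT^{8r-3}$. We show that $g(Z,v_{1,1})$ is the optimal value.

Let $b^{S,v}$ be the supply vector obtained by keeping $b$ on $S$, putting zero elsewhere, and subtracting $b(S)$ at $v$. By induction, every finite $g(S,v)$ is at least the cost of some feasible flow for $b^{S,v}$. Indeed, a split adds three such flows, and an update with $b(S)\ne0$ adds flow on one arc. In both cases, subadditivity bounds the cost of the sum. If $b(S)=0$, then $b^{S,v}$ does not depend on $v$. Since $b^{Z,v}=b$, backtracking yields a feasible flow of cost at most $g(Z,v_{1,1})$.

Conversely, take an optimal extreme point, and root the tree of Lemma~\ref{lem:tree} at $v_{1,1}$. Let $Z_v$ be the set of vertices of $Z$ in the subtree of $v$. Every $Z_v$ is simple, and every vertex has at most three children. We claim that $g(Z_v,v)$ is at most the cost of the optimal flow on the subtree of $v$.

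Assume this for each child $w$ of $v$. The tree arc between $w$ and $v$ carries $|b(Z_w)|$, toward $v$ if $b(Z_w)>0$ and away from $v$ if $b(Z_w)<0$. By the updates, $g(Z_w,v)$ is at most the cost on the subtree of $w$ plus the cost on this arc. The set $Z\setminus Z_v$ and the sets $Z_w$, padded with empty sets, form a split at $v$. Hence $g(Z_v,v)\le\sum_wg(Z_w,v)$; this also holds trivially if $Z_v$ is empty or equals some $Z_w$. The claim follows, and at the root it shows that $g(Z,v_{1,1})$ is at most the optimal value.
\end{proof}

\section{Conclusions}\label{sec:concl}
For the C-MFG with sources and sinks in at most two rows, we have settled the case left open in~\cite{AHLN}. Under SETH, we have also determined the best exponent of $T$ to within $K+2$, for every number of rows. Three questions remain. The first is the exact exponent within this window. The second is whether fixed-charge costs allow a smaller exponent: Theorem~\ref{thm:np} applies to such costs, but the costs in Theorem~\ref{thm:seth} have many breakpoints. The third is the best exponent for the U-MFG with sources in one row, for which we have no matching lower bound.

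\end{document}
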